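\documentclass{amsart}
\usepackage{amsmath,amssymb,tikz,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Non-isotopic Lagrangian disk fillings from a single $3$-coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Tange found Legendrian knots that bound smoothly non-isotopic Lagrangian disks in the standard symplectic $4$-ball. We prove their theorem with one Fox $3$-coloring of a front, and we read their non-homeomorphic disk exteriors off the same front.
\end{abstract}

\maketitle

\section{Introduction}

A ribbon disk in $B^4$ is not determined by its boundary. Akbulut \cite{A} showed that even the boundary and the diffeomorphism type of the exterior together do not determine it up to smooth isotopy relative to the boundary.

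The same question arises for Legendrian knots in the standard contact sphere $(S^3,\xi_{st})$, which bounds the standard symplectic ball $(B^4,\omega_{st})$. A \emph{Lagrangian filling} of such a knot is a properly embedded Lagrangian surface bounded by it. Ekholm \cite{E} used Legendrian contact homology to show that two disk fillings of a Legendrian $\overline{9_{46}}$ are not Hamiltonian isotopic. Li and Tange \cite{LT} then showed that disk fillings can already differ as smooth disks. They draw Kirby diagrams of the exteriors and attach a $2$-handle to each. One of the resulting manifolds is Stein, and the other cannot be, by the gauge-theoretic adjunction inequality of \cite{LM}. Capovilla-Searle and Pan \cite{CSP} recently extended that method to other fillings.

In this paper we give elementary proofs of the three theorems of \cite{LT}. Let $L_1$ be the Legendrian knot whose front is the plat closure of the $6$-strand braid
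\begin{equation}\label{eq:w}
w=(\sigma_2\sigma_4)\,\sigma_3^2\,(\sigma_2\sigma_4)\,\sigma_3^2\,(\sigma_2\sigma_4),
\end{equation}
and let $L_n$ be the connected sum of $n$ copies of $L_1$; see Figure~\ref{fig:T}. The knot $L_1$ is the familiar Legendrian $\overline{9_{46}}$ (compare \cite[Section 2.2]{CSP}), although no proof below uses this identification.

\begin{theorem}[{cf.\ \cite[Theorem 1.1]{LT}}]\label{thm1}
Each $L_n$, $n\geq1$, bounds two Lagrangian disks that have diffeomorphic exteriors and are not smoothly isotopic relative to the boundary. In fact, a unitary transformation of $B^4$ carries one disk to the other, but no homeomorphism of $B^4$ that fixes $S^3$ pointwise does so.
\end{theorem}

Each disk is obtained by pinching two strands of the front together, and a $3$-coloring of the knot extends over the disk exactly when the pinched strands have the same color. We write down one coloring in which they agree for the first disk and disagree for the second. Reflecting the front exchanges the two disks. This is the whole proof.

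Labeling the strands by group elements instead of colors gives the second theorem.

\begin{theorem}[{cf.\ \cite[Theorem 1.2]{LT}}]\label{thm2}
The knot $L_2$ bounds two Lagrangian disks with non-homeomorphic exteriors.
\end{theorem}

As Li and Tange observed, this combines with work of Conway, Etnyre and Tosun \cite{CET} to give distinct Stein fillings.

\begin{corollary}[{cf.\ \cite[Corollary 1.4]{LT}}]\label{cor}
Contact $(+1)$-surgery on $L_2$ has two non-homeomorphic Stein fillings.
\end{corollary}

The same two calculations give arbitrarily many disks.

\begin{theorem}[{cf.\ \cite[Theorem 1.5]{LT}}]\label{thm3}
The knot $L_n$ bounds $2^n$ Lagrangian disks, no two of which are smoothly isotopic relative to the boundary. Their exteriors represent at least $\lfloor n/2\rfloor+1$ homeomorphism types.
\end{theorem}

There are several other ways to separate the two standard smooth slice disks of $9_{46}$. Conway and Powell \cite{CP} and Miller and Powell \cite{MP} use the kernels of the maps on Alexander modules; the latter paper also treats the $2^n$ disks of the connected sum. Sundberg and Swann \cite{SS} use Khovanov homology. The closest argument to ours is the one recorded, as well known, by Guth, Hayden, Kang and Park \cite[Section 2]{GHKP}. It separates the kernels of $\pi_1(S^3\setminus\partial D)\to\pi_1(B^4\setminus D)$ by following a curve through handle diagrams of the exteriors.

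Our invariant is this same kernel. The simplification is that, for Theorem~\ref{thm1}, we compute neither a handle diagram, nor a group, nor a module. Since the coloring lives on the front, there is also no need to match the Lagrangian disks with smooth models. Colorings, and the calculation of the group of a surface from its cross-sections, are due to Fox \cite{F}. The symmetry between the two disks is known as well; see \cite{LT}, \cite{LS} and, for its contact form, \cite[Section 1.2]{B}.

\section{Preliminaries}

\subsection{}\label{sub:fronts}
We draw Legendrian links in $(\mathbb R^3,\ker(dz-y\,dx))$ by their fronts in the $xz$-plane. A front is read from left to right as a word, with the strands numbered from the top. The letters $\sigma_i$, $l_i$ and $r_i$ denote a crossing, a left cusp and a right cusp of strands $i$ and $i+1$. At a crossing the descending strand is the overstrand. Letters involving disjoint strands can be slid past one another. We write $\sim$ for Legendrian isotopy. The first two Legendrian Reidemeister moves are
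\begin{gather}
l_{i+1}\sigma_ir_{i+1}\sim 1\sim l_i\sigma_{i+1}r_i,\tag{R1}\\
\begin{aligned}
\sigma_i\sigma_{i+1}r_i&\sim r_{i+1},\qquad& \sigma_{i+1}\sigma_ir_{i+1}&\sim r_i,\\
l_i\sigma_{i+1}\sigma_i&\sim l_{i+1},& l_{i+1}\sigma_i\sigma_{i+1}&\sim l_i.
\end{aligned}\tag{R2}
\end{gather}

The contactomorphism $\rho(x,y,z)=(-x,-y,z)$ reflects fronts from left to right. It therefore reverses words and interchanges $l_i$ with $r_i$. We identify $\mathbb R^3$ with the complement of a point in $(S^3,\xi_{st})$ by the Cayley transform
\[
(x,y,z)\longmapsto\frac{\bigl(2(x+iy),\,1-s\bigr)}{1+s}\in\mathbb C^2,\qquad s=x^2+y^2+2i(xy-2z).
\]
Then $\rho$ is the restriction of the unitary involution $(z_1,z_2)\mapsto(-z_1,z_2)$ of $B^4$, which we also call $\rho$.

\subsection{}
A \emph{pinch} of strands $i$ and $i+1$ inserts $r_il_i$ into the word. A \emph{standard unknot} is a front with two cusps and no crossings. Our disks come from the usual construction of decomposable fillings.

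\begin{theorem}[{\cite[Section 6]{EHK}; see also \cite{BST,Ch}}]\label{thm:pinch}
Suppose that orientation-compatible pinches, followed by a Legendrian isotopy, turn a Legendrian knot $L$ into a union of standard unknots with disjoint fronts. Then $L$ has a Lagrangian filling in $(B^4,\omega_{st})$. As a smooth surface, the filling is the one traced out by these moves: it has one saddle for each pinch, along the vertical segment between the pinched strands, and one minimum for each unknot.
\end{theorem}

\subsection{}
Put the base point of $S^3\setminus L$ in front of the page. Over a generic vertical line of the front, label the $j$-th strand by the meridian $g_j$ that passes above the strand, goes behind it, and returns below it. Thus $g_ig_{i+1}$ is the loop around strands $i$ and $i+1$. In the Wirtinger presentation, $\pi_1(S^3\setminus L)$ is generated by these labels, subject to the following rules:
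\begin{equation}\label{eq:rules}
\sigma_i\colon (g_i,g_{i+1})\longmapsto(g_ig_{i+1}g_i^{-1},\,g_i),
\qquad\quad l_i,\,r_i\colon\ g_ig_{i+1}=1 .
\end{equation}
The labels of the other strands do not change. The following standard fact says that a pinch imposes the same relation as a cusp.

\begin{lemma}\label{lem:group}
Let $D$ be a filling given by Theorem~\ref{thm:pinch}, with the pinches made at disjoint places on $L$. Then inclusion identifies $\pi_1(B^4\setminus D)$ with the quotient of $\pi_1(S^3\setminus L)$ by the relations $g_ig_{i+1}=1$, one for each pinch.
\end{lemma}

\begin{proof}
Sweep out $B^4$ by concentric spheres, starting from the boundary. Each saddle adds a $2$-handle to the complement of $D$, attached along the loop around the core of the band, and each minimum adds a $3$-handle \cite[Section 6.2]{GS}. The center of the ball adds a $4$-handle. Only the $2$-handles affect $\pi_1$. The core of a band is the vertical segment between the pinched strands, so the loop around it is $g_ig_{i+1}$.
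\end{proof}

\subsection{}
The next result is needed only for the statements about Stein fillings.

\begin{theorem}[{\cite[Theorem 1.1 and its proof]{CET}}]\label{thm:CET}
If a Legendrian knot $L$ bounds a disk $D$ given by Theorem~\ref{thm:pinch}, then the exterior of $D$ is diffeomorphic to a Stein filling of contact $(+1)$-surgery on $L$.
\end{theorem}

\section{Lagrangian disks that are not isotopic}

With $w$ as in \eqref{eq:w}, put
\[
T=l_3l_5\,w\,r_5r_3,\qquad L_n=l_1T^nr_1 .
\]
The braid $w$ permutes its strands by $(2\,3)(4\,5)$. Hence the tangle $T$ consists of the top strand and one other arc, which joins the two lower endpoints. So $L_n$ is a knot, the connected sum of $n$ copies of $L_1$. We draw its front symmetrically, as in Figure~\ref{fig:T}, so that $\rho(L_n)=L_n$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[xscale=1.15,yscale=.62,thick,
  over/.style={preaction={draw,white,line width=4pt}}]
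\draw (-.3,-1)--(9.3,-1) (-.3,-2)--(1,-2) (8,-2)--(9.3,-2) (1,-6)--(8,-6);
\foreach \h in {3,5}{
  \draw (0,-\h-.5) to[out=0,in=180] (1,-\h);
  \draw (0,-\h-.5) to[out=0,in=180] (1,-\h-1);
  \draw (8,-\h) to[out=0,in=180] (9,-\h-.5);
  \draw (8,-\h-1) to[out=0,in=180] (9,-\h-.5);}
\foreach \x in {1,4,7}{\foreach \h in {2,4}{
  \draw (\x,-\h-1) to[out=0,in=180] (\x+1,-\h);
  \draw[over] (\x,-\h) to[out=0,in=180] (\x+1,-\h-1);}}
\foreach \x in {2,3,5,6}{
  \draw (\x,-2)--(\x+1,-2) (\x,-5)--(\x+1,-5);
  \draw (\x,-4) to[out=0,in=180] (\x+1,-3);
  \draw[over] (\x,-3) to[out=0,in=180] (\x+1,-4);}
\draw[dashed,thin] (4,-3)--(5,-4);
\draw[dotted] (4,-4)--(5,-3);
\foreach \x/\ca/\cb/\cc/\cd in {1/0/0/0/1,2/0/0/2/0,3/0/1/0/0,4/0/2/1/0,
  5/1/0/2/1,6/1/1/0/1,7/1/2/1/1,8/0/1/1/1}{
  \foreach \h/\col in {1/0,2/\ca,3/\cb,4/\cc,5/\cd,6/1}{
    \node[above,inner sep=1.5pt,font=\scriptsize] at (\x,-\h) {$\col$};}}
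\end{tikzpicture}
\caption{The tangle $T$ with the coloring \eqref{eq:color}. Closing up $n$ consecutive copies by two cusps gives $L_n$. The dashed segment marks the $+$ pinch and the dotted segment the $-$ pinch. Each becomes vertical when the two central crossings are slid apart in the appropriate direction.}
\label{fig:T}
\end{figure}

Let $A=\sigma_2\sigma_3^2\sigma_2$ and $B=\sigma_4\sigma_3^2\sigma_4$. Since $\sigma_2$ and $\sigma_4$ commute,
\[
w=\sigma_2\,BA\,\sigma_4=\sigma_4\,AB\,\sigma_2 .
\]
Pinching strands $3$ and $4$ in the middle of these two expressions gives the tangles
\[
T_+=l_3l_5\,\sigma_2B\,r_3l_3\,A\sigma_4\,r_5r_3,\qquad
T_-=l_3l_5\,\sigma_4A\,r_3l_3\,B\sigma_2\,r_5r_3 .
\]
Note that $\rho$ interchanges $T_+$ and $T_-$.

\begin{lemma}\label{lem:disks}
Let $\varepsilon\in\{+,-\}^n$. Pinching the $k$-th copy of $T$ to $T_{\varepsilon_k}$, for every $k$, gives a Lagrangian disk $D_\varepsilon$ bounded by $L_n$. These disks can be chosen so that $D_{-\cdots-}=\rho(D_{+\cdots+})$.
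\end{lemma}

\begin{proof}
By (R2), we have $Br_3\sim\sigma_4\sigma_3r_4\sim r_3$ and $l_3A\sim l_2\sigma_3\sigma_2\sim l_3$. Sliding the two lowest cusps and applying (R1) twice, we get
\[
T_+\sim l_3l_5\,\sigma_2\,r_3l_3\,\sigma_4\,r_5r_3
\sim(l_3\sigma_2r_3)\,l_3\,(l_3\sigma_4r_3)\,r_3\sim l_3r_3 .
\]
By reflection, $T_-\sim l_3r_3$ as well. So the $n$ pinches turn $L_n$ into $l_1(l_3r_3)^nr_1$, which consists of $n+1$ disjoint standard unknots. Each pinch must therefore add a component, and so is compatible with an orientation. Theorem~\ref{thm:pinch} gives a connected filling with Euler characteristic $(n+1)-n=1$, that is, a disk. Finally, $\rho(D_{+\cdots+})$ is a Lagrangian disk traced out by the reflected moves, so we may take it as $D_{-\cdots-}$.
\end{proof}

\begin{proposition}\label{prop:color}
If $\varepsilon\neq\delta$, then no homeomorphism of $B^4$ that fixes $S^3$ pointwise carries $D_\varepsilon$ to $D_\delta$. In particular, $D_\varepsilon$ and $D_\delta$ are not smoothly isotopic relative to the boundary.
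\end{proposition}

\begin{proof}
We may assume that $\varepsilon_k=+$ and $\delta_k=-$ for some $k$. Call the three transpositions in the symmetric group $\mathfrak S_3$ the \emph{colors} $0,1,2$. For colors, the rules \eqref{eq:rules} say that the two strands at a cusp agree, that a crossing fixes $(g,g)$, and that it sends $(g,h)$ with $g\ne h$ to $(\text{the third color},\,g)$.

Color the six strands of $w$ in the $k$-th copy of $T$ as follows:
\begin{equation}\label{eq:color}
\begin{aligned}
000011&\xrightarrow{\sigma_2\sigma_4}000201\xrightarrow{\ \sigma_3\ }001001\xrightarrow{\ \sigma_3\ }002101\\
&\xrightarrow{\sigma_2\sigma_4}010211\xrightarrow{\ \sigma_3\ }011011\xrightarrow{\ \sigma_3\ }012111\xrightarrow{\sigma_2\sigma_4}001111 .
\end{aligned}
\end{equation}
The colors agree at all four cusps, and the four ends of the tangle have color $0$. Giving the rest of $L_n$ the color $0$ therefore defines a homomorphism $\varphi\colon\pi_1(S^3\setminus L_n)\to\mathfrak S_3$.

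In the $k$-th copy, the $+$ pinch is made after the central $\sigma_4$ and before the central $\sigma_2$. For the $-$ pinch the order is reversed. The colors at these two places are
\[
002101\xrightarrow{\ \sigma_4\ }00\,\mathbf{22}\,11
\qquad\text{and}\qquad
002101\xrightarrow{\ \sigma_2\ }01\,\mathbf{01}\,01 .
\]
So the pinched strands agree at the $+$ pinch and disagree at the $-$ pinch. In every other copy of $T$ they agree for either sign. By Lemma~\ref{lem:group}, $\varphi$ extends to $\pi_1(B^4\setminus D_\varepsilon)$ but not to $\pi_1(B^4\setminus D_\delta)$.

A homeomorphism as in the statement would carry an extension over the first complement to an extension over the second, so there is none. The last assertion follows by isotopy extension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Take $D_{+\cdots+}$ and $D_{-\cdots-}$. By Lemma~\ref{lem:disks}, the unitary map $\rho$ carries one to the other, so their exteriors are diffeomorphic. Proposition~\ref{prop:color} gives the remaining assertions.
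\end{proof}

The coloring also shows that $L_1$ is knotted, so the knots $L_n$ are pairwise distinct by the additivity of the genus.

\section{Lagrangian disks with non-homeomorphic exteriors}

Let $G_\varepsilon=\pi_1(B^4\setminus D_\varepsilon)$, which is also the fundamental group of the exterior of $D_\varepsilon$. In \cite{LT}, the groups for $n=2$ are obtained from Kirby diagrams and are separated by Fox calculus. We read them from the front and count their homomorphisms to a group of order $20$, a classical device \cite{F2}. In exponents, the signs $\pm$ stand for $\pm1$.

\begin{lemma}\label{lem:pres}
$G_\varepsilon=\langle\,\mu,x_1,\dots,x_n\mid \mu^{\varepsilon_k}x_k\mu^{-\varepsilon_k}=x_k^2,\ 1\le k\le n\,\rangle$.
\end{lemma}

\begin{proof}
On strands $i,i+1,i+2$, the rules \eqref{eq:rules} give
\[
(u,u^{-1},h)\xrightarrow{\sigma_{i+1}\sigma_i}(h,u,u^{-1})
\xrightarrow{\sigma_i\sigma_{i+1}}(huh^{-1},hu^{-1}h^{-1},h).
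\]
Hence, if strands $3$ and $4$ have inverse labels, then $A$ conjugates both labels by $g_2$ and $B$ conjugates both by $g_5$. All other labels are unchanged. These substitutions are invertible, so the pinch relation $g_3g_4=1$ can equivalently be imposed just before the block $BA$ or $AB$.

Label the strands at the first cusp of $L_n$ by $(\mu^{-1},\mu)$. Suppose that they enter a copy of $T$ with these labels. After the cusps $l_3l_5$ the labels are $(\mu^{-1},\mu,b,b^{-1},c^{-1},c)$, with new generators $b$ and $c$. Put $x=c\mu^{-1}$.

For the $+$ pinch, the first crossing $\sigma_2$ gives $(g_3,g_4)=(\mu,b^{-1})$, so the pinch relation is $b=\mu$. With $u=\mu c^{-1}\mu c\mu^{-1}$, the labels continue as
\begin{align*}
(\mu^{-1},\mu,\mu,\mu^{-1},c^{-1},c)&\xrightarrow{\,BA\,}(\mu^{-1},\mu,u,u^{-1},c^{-1},c)\\
&\xrightarrow{\ \sigma_4\ }(\mu^{-1},\mu,u,u^{-1}c^{-1}u,u^{-1},c).
\end{align*}
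Both right cusps give the relation $u=c$. Substituting $c=x\mu$ turns it into $x^{-1}\mu x=x\mu$, that is, $\mu x\mu^{-1}=x^2$.

For the $-$ pinch, the first crossing $\sigma_4$ gives $(g_3,g_4)=(b,b^{-1}c^{-1}b)$, so the pinch relation is $b=c$. With $v=c^{-1}\mu c\mu^{-1}c$, the labels continue as
\begin{align*}
(\mu^{-1},\mu,c,c^{-1},c^{-1},c)&\xrightarrow{\,AB\,}(\mu^{-1},\mu,v,v^{-1},c^{-1},c)\\
&\xrightarrow{\ \sigma_2\ }(\mu^{-1},\mu v\mu^{-1},\mu,v^{-1},c^{-1},c).
\end{align*}
The right cusps give only the relation $v=\mu$. Substituting $c=x\mu$ turns it into $\mu^{-1}x^{-1}\mu x^2\mu=\mu$, that is, $\mu^{-1}x\mu=x^2$.

In both cases the copy of $T$ contributes one generator $x$ and the stated relation, and the two outgoing strands are again labeled $(\mu^{-1},\mu)$. The last cusp of $L_n$ therefore adds no relation, and Lemma~\ref{lem:group} completes the proof.
\end{proof}

Let $H$ be the group of affine maps $s\mapsto ts+a$ of the field $\mathbb F_5$, where $t\neq0$.

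\begin{lemma}\label{lem:count}
If exactly $p$ entries of $\varepsilon$ are $+$, then there are $5\,(2+5^p+5^{n-p})$ homomorphisms $G_\varepsilon\to H$.
\end{lemma}

\begin{proof}
The $k$-th relation expresses $x_k$ as a commutator, so $x_k$ must map to a translation $s\mapsto s+a_k$. If $\mu$ maps to $s\mapsto ts+a$, then the relation becomes $t^{\varepsilon_k}a_k=2a_k$. Thus $a_k$ is arbitrary if $t^{\varepsilon_k}=2$, and is zero otherwise. The number of arbitrary $a_k$ is $p$ for $t=2$, is $n-p$ for $t=3=2^{-1}$, and is $0$ for $t=1$ and $t=4$. In each case there are five choices of $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2} and Corollary~\ref{cor}]
By Lemma~\ref{lem:count}, the groups $G_{++}$ and $G_{+-}$ have $140$ and $60$ homomorphisms to $H$, respectively. So the exteriors of $D_{++}$ and $D_{+-}$ are not homeomorphic. By Theorem~\ref{thm:CET}, both are Stein fillings of contact $(+1)$-surgery on $L_2$.
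\end{proof}

\section{Arbitrarily large families of Lagrangian disks}

The calculations above were made for every $n$, so it remains only to count.

\begin{proof}[Proof of Theorem~\ref{thm3}]
By Proposition~\ref{prop:color}, no two of the $2^n$ disks $D_\varepsilon$ are smoothly isotopic relative to the boundary. The number $5^p+5^{n-p}$ is strictly decreasing in $p$ for $0\le p\le n/2$. By Lemma~\ref{lem:count}, the values $p=0,\dots,\lfloor n/2\rfloor$ therefore give exteriors with pairwise non-isomorphic fundamental groups.
\end{proof}

In particular, for any $N$, a knot $L_n$ with $2^n>N$ has more than $N$ smooth isotopy classes of Lagrangian disk fillings relative to the boundary. By Theorem~\ref{thm:CET}, contact $(+1)$-surgery on $L_n$ also has at least $\lfloor n/2\rfloor+1$ pairwise non-homeomorphic Stein fillings.

\end{document}
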